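# Measuring the CP Phase of a Neutral Higgs Boson at Optimal Precision without a Decay Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the CP phase of a Higgs–fermion coupling can be extracted from $\tau^-\tau^+$ or $t\bar t$ events without knowing the dynamics of the fermion decays. For a family of complex Lorentz invariants of the visible momenta, the mean value is a known function of the phase times a non-negative constant, exactly in the fermion mass. Similar correlations calibrate every CP-odd polynomial observable. Near the CP-conserving points, the resulting estimators come arbitrarily close to the precision of a likelihood fit that is given the exact decay model. With complete kinematics they do so for every value of the phase.

---

A neutral Higgs boson with both scalar and pseudoscalar couplings to a fermion $F$ would be a new source of CP violation. Grządkowski and Gunion [1], using the effective spin vectors of Ref. [2], showed that azimuthal correlations in $H\to\tau^-\tau^+$ and $H\to t\bar t$ can reveal such a mixture. Their method requires the $F$ and $\bar F$ rest frames, the currents that govern the decays, and a computed depolarization factor $D$.

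Later work has removed much of the need for kinematic reconstruction. Acoplanarity angles built from visible momenta or impact parameters [3,4] are now used at the LHC [5]. Their phase can be fitted with a free amplitude, but this relies on $m_F\ll m_H$ and discards information. The best precision comes from likelihoods and optimal observables [6,7], or from networks trained on simulation. A recent network of this kind gains 36% in sensitivity [8]. All of these take a decay model as input, as do the information limits and the missing-neutrino tomography of Ref. [9]. Symmetry-based learning gives robust null tests [10], but does not turn an asymmetry into a phase without simulation.

Here we show that the decay model is unnecessary, even for optimal precision. That pair correlations can measure their own analyzing power is familiar from fragmentation and hyperon physics [11]. Reaching an efficiency bound with a growing set of moments is standard in statistics [12]. What is new, to our knowledge, is the exact identity (4) below, and its use to calibrate all CP-odd observables when neutrinos go unobserved.

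We take the coupling $\bar F(a+ib\gamma_5)FH$ with real $a,b$, and work with narrow widths and a tree-level Higgs vertex. Define
$$\beta=\tanh\xi=\sqrt{1-4m_F^2/m_H^2},\qquad \tan\psi=\frac{b}{a\beta}.$$
A scalar has $\psi=0$ and a pseudoscalar has $\psi=\pi/2$. The coefficients of Ref. [1] are $\rho_1=D\sin2\psi$ and $\rho_2=-D\cos2\psi$.

Let $x$ denote the decay channel of $F$, one of finitely many, together with the momenta recorded in it. An $F$ at rest with polarization $\vec s$ decays with probability
$$d\mu(x)\,[1+\vec s\cdot\vec S(x)],\qquad |\vec S|\le1 .$$
The measure $\mu$ is rotation invariant and $\vec S$ rotates as a vector. Otherwise both are arbitrary, so strong phases, anomalous couplings and any number of invisible particles are allowed. Our one dynamical assumption is that the decays conserve CP.

In the $H$ rest frame, take the $z$ axis along $F$. Reverse all charges and three-momenta in the $\bar F$ decay and call the result $x'$. This is a possible decay of an $F$ moving along $z$, governed by the same $\mu$ and $\vec S$. Write $\vec S'=\vec S(x')$, which is minus the $\vec S_{\bar F}$ of Ref. [1]. In rest-frame variables, the decay distribution of Ref. [1] becomes
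$$\frac{dN}{N}=d\mu(x)\,d\mu(x')\,\bigl[1+\vec S'\cdot M\vec S\,\bigr].\tag{1}$$
The matrix $M$ reverses the $z$ component and rotates by $-2\psi$ about $z$. On the spherical unit vectors $\vec e_\lambda$ its eigenvalues are $M_\pm=e^{\pm2i\psi}$ and $M_0=-1$. A CP transformation exchanges $x$ and $x'$, which reverses $\psi$.

Now let $\Phi_A(x)$ be a polynomial in the momenta of one channel that transforms in an irreducible Lorentz representation $(j_1,j_2)$. In the standard basis rotations are unitary, and the boost from the $F$ frame to the $H$ frame is the Hermitian matrix $L=\exp[\xi(J_{1z}-J_{2z})]$. Each spin from $|j_1-j_2|$ to $j_1+j_2$ occurs once. Schur's lemma therefore gives, in the $F$ rest frame,
$$\int d\mu\,\Phi_A=m_A,\qquad \int d\mu\,(\vec e_\lambda\cdot\vec S)\,\Phi_A=\kappa_A\,|1\lambda\rangle .\tag{2}$$
Here $m_A$ has spin 0 and vanishes unless $j_1=j_2$. The complex number $\kappa_A$ vanishes unless spin 1 is present.

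Let $C$ be any matrix between two such representations that commutes with rotations, and put $K_{AB}=\kappa_A^*\kappa_B$. Boosting Eq. (2) and inserting it into Eq. (1), we obtain, for tensors evaluated in the $H$ frame,
$$\bigl\langle\Phi_A(x)^\dagger C\,\Phi_B(x')\bigr\rangle=m_A^\dagger LCL\,m_B+K_{AB}\sum_\lambda M_\lambda\langle1\lambda|LCL|1\lambda\rangle .\tag{3}$$

For two tensors of the same type, define $Z_{AB}=\Phi_A(x)^\dagger\Phi_B(x')$. A Lorentz transformation of the event multiplies $\Phi_A(x)$ by a matrix $\mathcal D$ and, because of the reversed momenta, multiplies $\Phi_B(x')$ by $(\mathcal D^\dagger)^{-1}$. Thus $Z_{AB}$ is invariant and can be computed in the laboratory. The representations $(j+1,j)$ contain spin 1 but not spin 0, so for them the first term of Eq. (3) is absent. This gives our first result.

*For arbitrary CP-conserving decays, any two tensors of type $(j+1,j)$ satisfy*
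$$\langle Z_{AB}\rangle=K_{AB}\,g_j(\psi),\qquad g_j(\psi)=d_+e^{2i\psi}+d_-e^{-2i\psi}-d_0,\tag{4}$$
*where $d_\lambda=\langle1\lambda|L^2|1\lambda\rangle$ depends only on $j$ and $\beta$. If $\kappa_A\ne0$, the argument of $\langle Z_{AA}\rangle$ determines $\psi$ uniquely modulo $\pi$.*

To verify the last statement, put $\eta=2\xi$ and $c_j=(2j+1)(2j+2)(2j+3)$. The Clebsch–Gordan coefficients for $(j+1)\otimes j\to1$ give
$$\begin{aligned}d_\pm&=\frac3{c_j}\sum_{m=-j}^{j}(j+m+1)(j+m+2)\,e^{\pm(2m+1)\eta},\\ d_0&=\frac6{c_j}\sum_{m=-j}^{j}(j+m+1)(j-m+1)\,e^{2m\eta}.\end{aligned}\tag{5}$$
Replacing $m$ by $-m$ in $d_-$ and applying the arithmetic–geometric mean inequality term by term shows that $d_++d_->d_0$. In $d_+-d_-$, each negative term has $m<-\frac12$ and is outweighed by the term with index $-m-1$, so $d_+>d_-$.

Hence $g_j$ runs once around an ellipse enclosing the origin as $\psi$ runs from 0 to $\pi$, and its argument increases strictly. Since $K_{AA}=|\kappa_A|^2$ is positive, the claim follows. For light fermions, $\arg g_j=2\psi+O(m_F^2/m_H^2)$.

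Two examples show how this works. From two visible momenta $k,q$ we can form the $(1,0)$ tensor
$$\vec{\mathcal F}=k^0\vec q-q^0\vec k+i\,\vec k\times\vec q .$$
Let $\bar k,\bar q$ be the momenta of the corresponding antiparticles in the $\bar F$ decay. With $\epsilon_{0123}=+1$, we find
$$\begin{aligned}Z_{\mathcal F}&=(k\cdot\bar k)(q\cdot\bar q)-(k\cdot\bar q)(q\cdot\bar k)+i\,\epsilon_{\mu\nu\rho\sigma}k^\mu q^\nu\bar k^\rho\bar q^\sigma,\\ \langle Z_{\mathcal F}\rangle&=|\kappa|^2\,[\,2\cosh(\eta+2i\psi)-1\,],\qquad \kappa=\tfrac13\int d\mu\;\vec S\cdot\vec{\mathcal F}.\end{aligned}\tag{6}$$
The imaginary part is a well-known CP-odd triple product [13]. The real part supplies its exact normalization.

For leptonic top decay, take $k$ and $q$ to be the lepton and $b$-quark momenta. In the Standard Model $\vec S=\hat k$, so $\kappa=-\langle k\cdot q\rangle/3\ne0$. Equation (6) then measures $\psi$ in double-leptonic events without either neutrino, and it remains valid for any CP-conserving $Wtb$ vertex.

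For hadronic top decay, take $k$ and $q$ to be the $W$ and $b$ momenta, which gives $\kappa\propto m_t^2-2m_W^2\neq0$. Because $Z_{\mathcal F}$ is symmetric under $(k,q)\leftrightarrow(\bar k,\bar q)$, one need not know which decay came from the top. Both modes were excluded from the measurement of $\rho_1$ in Ref. [1].

For $\tau^-\to\pi^-\pi^0\nu$, let $k$ and $q$ be the sum and difference of the pion momenta. The $\rho$ decay distribution is even in $q$, so $\vec{\mathcal F}$ has no analyzing power. We use instead the $(\frac32,\frac12)$ tensor
$$\Psi_i=\mathcal F_iQ-\tfrac13\sigma_i(\vec\sigma\cdot\vec{\mathcal F})Q,\qquad Q=q^0+\vec\sigma\cdot\vec q .$$
Multiplication gives $(\vec\sigma\cdot\vec{\mathcal F})Q=v^0+\vec\sigma\cdot\vec v$, where $v=(k\cdot q)q-q^2k$. With the scalar product $\frac12\sum_i{\rm tr}\,\Psi_i^\dagger\Psi_i'$,
$$\begin{aligned}Z_\Psi&=(q\cdot\bar q)\,Z_{\mathcal F}-\tfrac13\,v\cdot\bar v,\\ \langle Z_\Psi\rangle&=|\kappa|^2\left[\tfrac32\cosh(2\eta+2i\psi)+\tfrac12\cos2\psi-\cosh\eta\right].\end{aligned}\tag{7}$$

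We check that this $\kappa$ is non-zero for the standard current, which is proportional to $q$ with $k\cdot q=0$. The spin-1 part of $\Psi$ is $\vec w=q^0\vec{\mathcal F}-\vec v/3$. Put $r=k^2/m_\tau^2$, and let $c,s$ be the cosine and sine of the helicity angle in the $\pi\pi$ frame. The decay weight is $c^2+rs^2$. The components along and transverse to $\vec k$ are
$$\vec S=\frac{(c^2-rs^2,\;2\sqrt r\,cs)}{c^2+rs^2},\qquad {\rm Re}\,\vec w=|q^2|\,|\vec k|\left(c^2-\tfrac13,\;\frac{1+r}{2\sqrt r}\,cs\right),$$
and ${\rm Im}\,\vec w$ is orthogonal to $\vec S$. The weighted average of $\vec S\cdot\vec w$ is $\frac23|q^2||\vec k|(1+r)/(1+2r)$, which is positive for every $\pi\pi$ mass.

We now turn to the precision that can be reached, and distinguish three kinds of data:

1. Only Lorentz invariants of the visible momenta are used.
2. The $H$ rest frame is also known, as in $e^+e^-\to ZH$ or $\mu^+\mu^-\to H$.
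3. The $F$ and $\bar F$ momenta are also known. This is case 1 with the $F$ momentum included in $x$.

In each case let $I$ be the Fisher information per event on $\psi$ when $\mu$ and $\vec S$ are known exactly. The Cramér–Rao error $1/\sqrt{NI}$ is then the limit for any likelihood fit or network using those data. Our second and main result is the following.

*Let $\psi_0$ be $0$ or $\pi/2$, and suppose that $I>0$ there. For every sufficiently large degree $n$ there is an estimator of $\psi$ that uses only the events and the value of $\beta$. For $\psi=\psi_0+O(N^{-1/2})$ its error is asymptotically Gaussian, with mean zero and variance $1/(NI_n)$, and $I_n\to I$ as $n\to\infty$. In case 3 this holds for every $\psi$. In case 2 with $\psi_0=0$, finitely many values of $\beta$ are excluded for each $n$.*

The proof begins with the means of CP-odd observables. Let $O_\alpha$ be a basis of the real CP-odd invariant polynomials of degree at most $n$ in each of $x$ and $x'$, modulo those that vanish on all events. Invariance refers to Lorentz transformations in case 1, and to rotations of the $H$ frame in case 2. The polynomials of bounded degree in $x$ form a finite-dimensional Lorentz representation, which splits into irreducible tensors. Hence
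$$O_\alpha=\sum_{A,B}\Phi_A(x)^\dagger C^\alpha_{AB}\,\Phi_B(x'),$$
with known matrices $C^\alpha_{AB}$ that commute with rotations. In case 1, Schur's lemma makes $C^\alpha_{AB}$ a multiple of the identity for tensors of the same type, and zero otherwise. Since $\langle O_\alpha\rangle$ is odd in $\psi$, Eq. (3) gives $\langle O_\alpha\rangle=\Delta_\alpha\sin2\psi$, with
$$\Delta_\alpha=i\sum_{A,B}K_{AB}\Bigl[\langle1{+}|LC^\alpha_{AB}L|1{+}\rangle-\langle1{-}|LC^\alpha_{AB}L|1{-}\rangle\Bigr].\tag{8}$$
The decay model enters only through $K$.

Next, these observables exhaust the information. Let $U$ be the $\psi$ derivative of the logarithm of the observed distribution at $\psi_0$. It is CP-odd and $\langle U^2\rangle=I$, which is finite by Eq. (12) below. Differentiating $\langle O_\alpha\rangle$ gives $\langle O_\alpha U\rangle=2\Delta_\alpha\cos2\psi_0$. With $\Sigma_{\alpha\gamma}=\langle O_\alpha O_\gamma\rangle$, the squared norm of the projection of $U$ on the span of the $O_\alpha$ is therefore
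$$I_n=4\,\Delta^T\Sigma^{-1}\Delta .\tag{9}$$
The scalar products and determinants of the momenta are bounded and specify the invariant configuration. By the Stone–Weierstrass theorem, polynomials in them are dense among square-integrable invariant functions. Their CP-odd parts are then dense among the CP-odd functions, so $I_n\to I$.

The essential step is to measure $K$. The bracket in Eq. (8) vanishes when both tensors have $j_1=j_2$. Indeed, parity acts on such tensors as $(-1)^J$ on spin $J$, up to an overall sign. A reflection in a plane containing $z$ then commutes with $L$ and $C$, and it exchanges $\lambda=\pm1$.

Since $I>0$, some $\Delta_\alpha$ is non-zero for large $n$, so some tensor with $|j_1-j_2|=1$ has $\kappa\ne0$. Conjugating it if necessary, we obtain a reference tensor $\Phi_R$ of type $(j+1,j)$. It can be selected from the data as the tensor of such type with the largest mean $|\langle Z_{AA}\rangle|$. By Eq. (4) it gives a preliminary value $\psi_1$ with error $O(N^{-1/2})$.

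In case 1, Eq. (8) contains only pairs of the same type, $(j+1,j)$ or $(j,j+1)$. Their $K_{AB}$ equal $\langle Z_{AB}\rangle$ divided by $g_j(\psi)$ or $g_j(\psi)^*$ respectively, and $g_j$ never vanishes.

In case 2, pairs of different types also occur. We correlate the spin-1 part of each $\Phi_B$ with that of the reference, taking $C=\sum_\lambda|1\lambda\rangle_R\,{}_B\langle1\lambda|$. Since $m_R=0$, Eq. (3) gives
$$\langle\Phi_R^\dagger C\,\Phi_B\rangle=K_{RB}\,G_B,\qquad G_B=\sum_\lambda M_\lambda\langle1\lambda|L|1\lambda\rangle_R\,\langle1\lambda|L|1\lambda\rangle_B .\tag{10}$$
At $\psi=\pi/2$ every term of $G_B$ is negative. At $\psi=0$, $G_B$ is a Laurent polynomial in $e^\xi$ that equals 1 at $\xi=0$, so it has finitely many zeros. These are the excluded values of $\beta$. Otherwise $K_{RB}$ is measured, and $K_{AB}=K_{RA}^*K_{RB}/K_{RR}$ follows.

Using sample means and $\psi_1$ in these relations, we obtain $\hat\Delta$ and $\hat\Sigma$ with errors $O(N^{-1/2})$. Let $\bar O$ be the vector of sample means of the $O_\alpha$, and put $W=\hat\Sigma^{-1}\hat\Delta$. The estimator is the solution nearest to $\psi_1$ of
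$$\sin2\hat\psi=\frac{W\cdot\bar O}{W\cdot\hat\Delta}.\tag{11}$$
Its error obeys the identity
$$\sin2\hat\psi-\sin2\psi=\frac{W\cdot(\bar O-\Delta\sin2\psi)+\sin2\psi\;W\cdot(\Delta-\hat\Delta)}{W\cdot\hat\Delta}.$$
The calibration error is multiplied by $\sin2\psi=O(N^{-1/2})$, so it contributes only $O(1/N)$ in probability. Because $W\to\Sigma^{-1}\Delta$, the central limit theorem makes the first term Gaussian with variance $1/(N\Delta^T\Sigma^{-1}\Delta)$. The variance of $\hat\psi$ is thus $1/(NI_n)$.

Finally, in case 3 the axis $z$ is known. Obtain $\psi_1$ from $N^{3/4}$ of the events. In all the others, rotate $x'$ about $z$ by $2\psi_1$. By Eq. (1) the rotated events have phase $\psi-\psi_1=O(N^{-3/8})$. Applying Eq. (11) to them leaves a calibration term $O(N^{-7/8})$, which is again negligible. Since $I$ does not depend on $\psi$ in this case, as shown below, the proof is complete.

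One might fear that choosing the weights from the same events inflates the significance of a CP-violating signal. This can be excluded for any $N$. In computing $W$, use only the CP-even part of each calibrating observable, and replace $\psi_1$ by $0$ or $\pi/2$ according to the sign of the mean of ${\rm Re}\,Z_{RR}$. Then $W$ is unchanged when any event is replaced by its CP image. Define
$$N_{SD}=\frac{\sum_{\rm events}W\cdot O}{\bigl[\sum_{\rm events}(W\cdot O)^2\bigr]^{1/2}} .$$
If the sample is CP symmetric, then given the unordered pairs $\{x,x'\}$ the signs in the numerator are independent and equally likely. Hoeffding's inequality [14] bounds the probability of $|N_{SD}|\ge t$ by $2e^{-t^2/2}$, for every $n$ and any CP-symmetric acceptance and background. For a small signal, the asymptotic mean of $N_{SD}$ has magnitude $|\psi-\psi_0|\sqrt{NI_n}$.

To compare with Ref. [1], we evaluate $I$ in case 3. Put $D=|\vec S||\vec S'|$ and $u=\hat S'\cdot M\hat S$. Under $d\mu\,d\mu$, the directions $M\hat S$ and $\hat S'$ are independent and isotropic at fixed lengths. The bracket in Eq. (1) is $1+Du$, and its $\psi$ derivative is $-2D\,\hat z\cdot(M\hat S\times\hat S')$. At fixed $u$, the mean square of this triple product is $(1-u^2)/3$. Hence
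$$I=\frac23\left\langle D^2\int_{-1}^1\frac{1-u^2}{1+Du}\,du\right\rangle=\frac83\sum_{l\ge1}\frac{\langle D^{2l}\rangle}{4l^2-1}\le\frac43 .\tag{12}$$
Discarding data cannot increase $I$, so the bound also covers cases 1 and 2.

The projection functions of Ref. [1] give $\delta\rho_1=\sqrt{9/(2N)}$ near CP conservation. This corresponds to $8D^2/9$, the first term of the series. For fully reconstructed mesonic $\tau$ decays, $D=1$, and Eq. (11) lowers the error from $1.06/\sqrt N$ towards $0.87/\sqrt N$. That equals 50% more events. A likelihood fit achieves the same gain only when given the hadronic currents, whereas Eq. (11) needs none, however many mesons are present.

The convergence is fast in the $\pi\pi$ channel, where $\vec S$ is linear in the momenta. Consider the observables $\hat z\cdot(M\hat S\times\hat S')\,p(u)$, with $p$ a polynomial of degree $l$. The information they miss is the minimum of $\frac23\int(1-u)R^2\,du$ over $R=1-(1+u)p$, that is, over polynomials of degree $l+1$ with $R(-1)=1$.

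We expand $R$ in the Jacobi polynomials $P_i^{(1,0)}$, which have squared norm $2/(i+1)$ and value $\pm1$ at $u=-1$. The minimum of the integral is then $4/[(l+2)(l+3)]$, so the fraction of $I$ retained is
$$1-\frac{2}{(l+2)(l+3)}=\frac23,\ \frac56,\ \frac9{10},\ \ldots\tag{13}$$
The estimator of Ref. [1] is the first member of this sequence.

For $t\bar t$ with a known Higgs frame and correctly assigned jets, case 3 applies to all three modes. In double-leptonic events, the $W$ and neutrino mass conditions put four linear constraints on the top direction, which generically fix it. In fully hadronic events, the tree-level $\vec S$ is a polar vector, so Eq. (1) is unchanged by exchanging the labels $t$ and $\bar t$.

Without flavor tagging, the optimal hadronic analyzing power is $\langle|\vec S|\rangle\simeq0.64$ [15]. The value $0.78$ quoted in Ref. [1] exceeds this optimum. With the branching fractions of Ref. [1] and $\langle|\vec S|^2\rangle\ge\langle|\vec S|\rangle^2$, Eq. (12) gives an information per top pair of at least
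$$\frac4{81}\cdot\frac43+\frac8{27}\cdot\frac89(0.64)^2+\frac49\cdot\frac89(0.64)^4\simeq0.24 .$$
The analysis of Ref. [1] yields $0.16$ even with its larger $D$.

Several limitations should be kept in mind. Equations (4) and (11) refer to full acceptance or to acceptance-corrected means, and we have not studied detector resolution. A CP-conserving background must be subtracted from the calibrating correlations, although the subtraction error is again multiplied by $\sin2\psi$. The optimality statement takes $N\to\infty$ before $n\to\infty$, and the degree required depends on the decay. In cases 1 and 2, optimality is proved only near the CP-conserving points, while Eq. (4) holds everywhere. Partial information, such as missing transverse momentum or impact parameters that do not fix the $\tau$ momentum, lies outside our three cases.

In summary, Lorentz covariance and CP invariance of the fermion decays suffice to measure the Higgs CP phase. The argument of a single mean value determines it from visible momenta, for any fermion mass. The same sample supplies the optimal weights and their normalization. Near CP conservation, and at every phase when the kinematics are complete, ignorance of the decay dynamics costs nothing in asymptotic precision.
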